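# Symmetry-Preserving Local Representation with an Optimal Error Bound for Adsorption in Complex Materials

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** Predicting adsorption energies from a truncated cluster is attractive for disordered alloys, but the error caused by the discarded material is hard to control in a metal. Here, we construct a passivated chain representation that is independent of the unit cell, and we prove a sharp bound on this error. If an adsorbate binds to $m$ spin-orbitals and the host electrons within $N$ hops are independent, the error is at most $\pi m\bar t(N+1)/2N^2$, where $\bar t$ is a mean hopping computed from the cluster. The bound holds at every temperature, in any dimension and for any disorder, without a spectral gap. Both the adsorbate and the discarded material may interact arbitrarily. An optimal passivation halves the bound, and we show that no method using the same cluster can improve the resulting leading constant. At positive temperature the error decays exponentially, again at the optimal rate.

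## I. INTRODUCTION

The reactivity of high-entropy alloys and the energetics of point defects are usually attributed to a few coordination shells around an active site. This premise underlies cluster models, embedding methods and machine-learned potentials. It is least secure in metals, where electrons at the Fermi level carry the influence of distant atoms over long distances [1,2].

Existing approaches offer either efficiency or a guarantee under restrictive hypotheses. On one hand, Cheng *et al.* [3] recently introduced CG-NET, a cluster graph network whose boundary is passivated by pseudo-nodes and whose periodic images are folded into multiplicity weights. It rivals the full-crystal model UMA [4] on benchmarks. However, it has no error bound, its integer weights jump when an atom crosses the cutoff, and it leaves open how much any passivation can achieve. On the other hand, rigorous locality estimates for independent or mean-field electrons assume a periodic reference, a positive temperature or a gap [2,5,6]. Those for interacting ground states assume a gapped or frustration-free reference [7–9]. Recent impurity algorithms allow a strongly correlated site, but require the entire bath to be known and noninteracting [10–12].

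In this Letter, we prove that a passivated local representation determines the adsorption energy of a correlated adsorbate on a gapless disordered host, whatever lies outside the cluster. We also find the smallest worst-case error that a local method can have. To our knowledge, no earlier bound allows arbitrary interactions both at the site and in the discarded region of a metal at zero temperature. The representation builds on the recursion method [13], whose moments have served as structural descriptors [14]. The proof uses a slow twist in the manner of Lieb, Schultz and Mattis [15], with Pfister's averaging over opposite twists [16]. The new step is to twist between two replicas of the material, so that they exchange their exteriors. The results are analytical, and no benchmark is reported.

## II. METHODS

We describe the host by a finite Hermitian tight-binding matrix $h$, with energies measured from the chemical potential. For any matrix $D$, write $\hat D=\sum_{ij}D_{ij}c_i^\dagger c_j$. The *core* consists of the $m$ host spin-orbitals to which the adsorbate couples. Let $d(i)$ be the least number of nonzero hoppings connecting orbital $i$ to the core, and fix a radius $N\ge1$. The Hamiltonian is

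$$H(V,X)=\hat h+V+X. \tag{1}$$

Here $V$ acts on the core and any number of adsorbate modes. The *exterior* $X$ acts on the orbitals with $d\ge N$ and any number of further modes. Both are arbitrary Hermitian operators of even fermion parity. Thus $V$ includes the Newns–Anderson model [17] at any repulsion, while $X$ includes changes of composition, geometry, correlation and coverage beyond the cutoff.

Let $F=-T\ln\operatorname{Tr}e^{-H/T}$, which at $T=0$ means the lowest eigenvalue. The adsorption energy is

$$A(X)=F(V,X)-F(V_0,X), \tag{2}$$

where $V_0$ is any reference operator of the same kind as $V$, such as the detached adsorbate. Uncoupled modes cancel in Eq. (2), so they may be added freely. The *local data* are $V$, $V_0$ and the elements $h_{ij}$ with $\min\{d(i),d(j)\}\le N-1$. Two materials with the same local data differ only in $X$.

To compress the cluster, let $\mathcal K_n$ be the span of $h^k\varphi$, with $\varphi$ in the core and $k\le n$. Let $P_0$ project on the core, let $P_n$ project on $\mathcal K_n\ominus\mathcal K_{n-1}$ for $0<n<N$, and put $P_N=1-\sum_{n<N}P_n$. Since $h\mathcal K_n\subset\mathcal K_{n+1}$, the matrix $h$ is block tridiagonal:

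$$h=\sum_{n=0}^N a_n+\sum_{n=1}^N(b_n+b_n^\dagger),\qquad a_n=P_nhP_n,\quad b_n=P_nhP_{n-1}. \tag{3}$$

Each block $n<N$ has at most $m$ modes. Vectors in $\mathcal K_{N-1}$ vanish wherever $d\ge N$, so $X$ acts only on block $N$ and its extra modes. From now on, any even Hermitian operator on these modes counts as an exterior.

The rest of the chain couples to block $N$ only through the range of $b_N$, which has at most $m$ modes. These are our *pseudo-nodes*. A *passivation* $Y$ is any even Hamiltonian on the pseudo-nodes and optional extra modes, the simplest being $Y=0$. The representation consists of the blocks $n<N$, the bond $b_N$ and the passivation, and we denote its adsorption energy by $A_{\rm ch}(Y)$. Crucially,

$$A_{\rm ch}(Y)=A(Y-\hat a_N), \tag{4}$$

so passivations and exteriors are the same class of objects.

The chain is fixed, up to changes of basis within its blocks, by the moments

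$$\mu_k=P_0h^kP_0,\qquad 0\le k\le 2N, \tag{5}$$

because these give all overlaps of the vectors $h^j\varphi$ with $j\le N$. The moments are sums over walks that start and end in the core, and they involve only the local data. They follow from $N$ linear message-passing steps on the extended crystal graph. Consequently, $A_{\rm ch}(0)$ is exactly independent of the origin, the supercell and the labeling of atoms. A rigid rotation changes the orbital bases of $h$, $V$ and $V_0$ together, and also leaves it unchanged. A small regularization makes the prediction continuous in the atomic positions [see Sec. 1 in the Supplementary Material (SM)].

## III. RESULTS

We first establish the fidelity of the representation. Let $W$ be half the spectral width of $h$, and define

$$t_n=\|b_n\|,\qquad \bar t=\Big(\frac1N\sum_{n=1}^Nt_n^{-1/2}\Big)^{-2},$$

with $\bar t=0$ if some $t_n$ vanishes.

**Theorem 1.** *For all $T\ge0$, all $V,V_0$ and all exteriors $X,X'$,*

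$$|A(X)-A(X')|\le\varepsilon_N\equiv m\,\frac{N+1}{N^2}\,\min\Big\{\frac{\pi}{2}\bar t,\ \frac{\pi^2}{8}W\Big\}. \tag{6}$$

*In particular, $|A(X)-A_{\rm ch}(Y)|\le\varepsilon_N$ for every passivation $Y$.*

*Proof.* Place $X$ and $X'$ on a common set of modes, take two replicas of all modes, and define

$$G=H^{(1)}(V,X)+H^{(2)}(V_0,X'),\qquad G'=H^{(1)}(V,X')+H^{(2)}(V_0,X).$$

Even operators on disjoint modes have additive free energies, so $F(G')-F(G)=A(X')-A(X)$.

Choose angles $0=\theta_0\le\theta_1\le\dots\le\theta_N=\pi/2$, and put $\delta_n=\theta_n-\theta_{n-1}$. Assign the adsorbate modes to block $0$ and the extra exterior modes to block $N$. Let $U_\pm$ be the Fock-space unitaries that rotate every mode of block $n$ according to

$$c^{(1)}\mapsto c^{(1)}\cos\theta_n\pm c^{(2)}\sin\theta_n,\qquad c^{(2)}\mapsto c^{(2)}\cos\theta_n\mp c^{(1)}\sin\theta_n .$$

Their action on the terms of $G'$ is as follows.

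- $V$ and $V_0$ are unchanged, since $\theta_0=0$.
- The two exteriors are exchanged, since $\theta_N=\pi/2$. The accompanying signs drop out because $X$ and $X'$ are even.
- Each $\hat a_n^{(1)}+\hat a_n^{(2)}$ is invariant.
- Each bond $b_n$ is multiplied by a replica rotation through $\pm\delta_n$. The mean of the two rotations is $\cos\delta_n$ times the identity.

Hence we have the exact identity

$$\tfrac12\sum_\pm U_\pm G'U_\pm^\dagger=G+\hat D^{(1)}+\hat D^{(2)},\qquad D=-\sum_{n=1}^N(1-\cos\delta_n)(b_n+b_n^\dagger). \tag{7}$$

The matrix $D$ is traceless, so the largest eigenvalue of $\hat D$ is half the trace norm $\|D\|_1$. The free energy is unitarily invariant, concave and monotone in the Hamiltonian. Therefore

$$F(G')\le F\big(G+\hat D^{(1)}+\hat D^{(2)}\big)\le F(G)+\|D\|_1 .$$

Exchanging $X$ and $X'$ gives $|A(X)-A(X')|\le\|D\|_1$.

It remains to choose the angles. Note that $D$ acts on $N+1$ blocks of at most $m$ modes each. For the bound in $W$, take $\delta_n=\pi/2N$. With $\Sigma=\sum_n(-1)^nP_n$, we have $\sum_n(b_n+b_n^\dagger)=(h-\Sigma h\Sigma)/2$. This is unchanged when a constant is added to $h$, so its norm is at most $W$. Thus $\|D\|_1\le(\pi^2/8N^2)\,m(N+1)W$.

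For the bound in $\bar t$, suppose first that some $t_n=0$. Placing the whole twist on that bond gives $D=0$. Otherwise take $\delta_n=(\pi/2N)(\bar t/t_n)^{1/2}$, which sums to $\pi/2$. Every bond of $D$ then has norm at most $\tau=\pi^2\bar t/8N^2$.

Pad the blocks to size $m$. By the singular value decomposition, every square contraction is the mean of two unitaries. Since the trace norm is convex, it suffices to treat bonds equal to $\tau$ times a unitary. Successive changes of basis remove these unitaries and leave $m$ uniform chains of $N+1$ sites. Hence $\|D\|_1\le m\tau S_{N+1}$, where

$$S_M=\sum_{j=1}^M\Big|2\cos\frac{j\pi}{M+1}\Big|=\begin{cases}2(\csc y_M-1),&M\text{ even},\\ 2(\cot y_M-1),&M\text{ odd},\end{cases}\qquad y_M=\frac{\pi}{2(M+1)}. \tag{8}$$

On $(0,\pi/2]$ the function $\csc y-1/y$ is increasing, so $\cot y\le\csc y\le 1/y+1-2/\pi$. This gives $S_M\le4M/\pi$, and hence $\|D\|_1\le\pi m\bar t(N+1)/2N^2$. The last statement follows from Eq. (4). ∎

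The chain mapping is what makes the bound independent of dimension. A twist in real space would act on every bond of a three-dimensional ball, whereas Eq. (7) acts on only $m$ channels.

Having bounded the error, we ask whether a better boundary treatment, or a better network, could reduce it. Let $e_N(m,t)$ be the smallest worst-case error of any function of the local data, taken over all systems with $m$ core spin-orbitals and $\bar t\le t$ at $T=0$.

**Theorem 2.** *For every $N\ge1$,*

$$\frac{\pi mt}{4(N+3)}\le e_N(m,t)\le\frac{\pi mt\,(N+1)}{4N^2}. \tag{9}$$

*The upper bound is achieved by the midrange over passivations, $A^*=\frac12[\sup_YA_{\rm ch}(Y)+\inf_YA_{\rm ch}(Y)]$.*

*Proof.* By Eq. (4), the true value lies between the infimum and the supremum. By Theorem 1, these differ by at most $\varepsilon_N$. This proves the upper bound.

For the lower bound, take $m$ uncoupled chains with sites $0,\dots,N$, zero site energies and hopping $t$. The sites $0$ form the core. Let $V$ attach one more site to the core end of each chain, and let $X$ do the same at the far end, both with hopping $t$. Put $V_0=X'=0$. A chain of $M$ sites has ground-state energy $E_M=-tS_M/2$, so

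$$A(X)-A(X')=m\,(E_{M+1}-2E_M+E_{M-1}),\qquad M=N+2. \tag{10}$$

Insert Eq. (8), and use $\csc y\ge1/y+y/6$ and $\cot y\le1/y-y/3$. The terms $1/y_M$ are linear in $M$ and cancel. For even $M$, the bracket in Eq. (10) is at least $t(y_{M+1}+y_{M-1}+y_M)/3$. For odd $M$, it is at most $-t(y_{M+1}+y_{M-1}+4y_M)/6$. Since $y_{M+1}+y_{M-1}\ge2y_M$, both cases give

$$|A(X)-A(X')|\ge mt\,y_M=\frac{\pi mt}{2(N+3)}.$$

The two materials have identical local data, so any local prediction misses one of them by at least half this amount. ∎

Thus $e_N\sim\pi mt/4N$, including the constant. The lower bound is a lattice form of the known $1/N$ Casimir interaction between scatterers in a one-dimensional Fermi gas [18]. Theorem 1 shows that neither higher dimension, disorder, nor correlations at the two ends can exceed this example to leading order. The limit applies to any model that reads only the local data, regardless of its architecture or training set.

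The optimal predictor $A^*$ is not explicit, but the explicit choice $Y=0$ is asymptotically within a factor of two of it in the worst case. Moreover, if several passivations give values between $A_-$ and $A_+$, Theorem 1 certifies that

$$A_+-\varepsilon_N\le A(X)\le A_-+\varepsilon_N. \tag{11}$$

Temperature improves the convergence, still without any restriction on $V$ or $X$.

**Theorem 3.** *Let $T>0$, $w\ge\|h\|$, $\kappa=\operatorname{arcsinh}(\pi T/w)$ and $N\ge4$. If*

$$\eta\equiv\frac{m^2(w/T)^3}{4(1-e^{-\kappa})}\,e^{-(N-4)\kappa}\le1,$$

*then $|A(X)-A(X')|\le3T\eta^2$ for all $V,V_0,X,X'$. The decay rate $2\kappa$ per hop cannot be increased.*

The proof is given in Sec. 2 in SM.

Beyond accuracy, the representation is compact. It has at most $m(N+1)$ host modes, compared with order $N^3$ for a real-space cluster, although constructing it still requires traversing that cluster. For quadratic $V$ and $V_0$, evaluating $A_{\rm ch}(0)$ takes two small diagonalizations. For a correlated adsorbate it is an impurity problem. Reference [11] computes the ground-state energy of an $n$-mode impurity model, with fixed impurity size and bounded $\|h\|$, to precision $\epsilon$ in time polynomial in $n$, $\|V\|$ and $1/\epsilon$. Take $N$ of order $mW/\epsilon$. For a fixed adsorbate on a finite-dimensional lattice, the zero-temperature adsorption energy is then computable in time polynomial in $1/\epsilon$. This holds at any system size, even when the exterior makes both total energies in Eq. (2) intractable.

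Because the bound is uniform in $V$, it also controls local observables. Let $O$ be an even Hermitian operator on the core and adsorbate, and let $f(\lambda)$ be the chain free energy with $V+\lambda O$. Concavity places the true $\langle O\rangle$ between the right and left difference quotients of the true free energy. Theorem 1, applied to the pairs $(V\pm\lambda O,V)$, then gives for every $\lambda>0$

$$\frac{f(\lambda)-f(0)-\varepsilon_N}{\lambda}\le\langle O\rangle\le\frac{f(0)-f(-\lambda)+\varepsilon_N}{\lambda}. \tag{12}$$

This brackets orbital occupations and forces on the adsorbate using chain quantities alone.

Finally, Theorem 1 addresses the coverage extrapolation observed in Ref. [3]. All adsorbates at $d\ge N$ can be included in $X$. Their combined effect on the adsorption energy, summed over all many-body orders, is therefore at most $\varepsilon_N$, however many there are. For an entire overlayer, add the adsorbates one at a time. Suppose that at each step every earlier adsorbate is either noninteracting, and so can be included in $h$, or lies at $d\ge N$. The insertion energies telescope, so the chain predictions give the binding energy per adsorbate to within the mean of their bounds $\varepsilon_N$, for any supercell.

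The assumption of independent electrons between core and exterior cannot simply be dropped, as the familiar Ising example shows [8]. Put $s_i=2c_i^\dagger c_i-1$ and replace $\hat h$ by $J\sum_{i=0}^{N-1}s_is_{i+1}$ with $J>0$. Take $V=Js_0$, $V_0=0$ and $X=\pm Js_N$. At $T=0$, one sign of $X$ gives $A=-J$ and the other gives $A=+J$, for every $N$.

## IV. CONCLUSIONS

In summary, we have shown that a symmetry-preserving passivated chain determines adsorption energies in gapless disordered hosts, with arbitrary interactions at the active site and outside the cluster. The optimal worst-case error at zero temperature is asymptotically $\pi m\bar t/4N$, and at positive temperature the error decays at the optimal exponential rate. Within the model of Eq. (1), the sufficiency of a passivated local representation, which Ref. [3] supported by benchmarks, is now a theorem with a matching lower bound.

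Two limitations remain. First, the theorems concern a fixed tight-binding matrix and do not include self-consistent charge rearrangement within the cluster. Second, the bound is a worst case and is large at small radii: for $m=2$, $\bar t=1$ eV and $N=10$, it is about $0.35$ eV. We therefore make no claim of a lower mean error than CG-NET on density-functional data.

## DATA and CODE AVAILABILITY

No data or code were generated for this work.

## SUPPLEMENTARY MATERIAL

**Sec. 1. Continuity.** The chain can change abruptly when some $b_n$ loses rank. To prevent this, fix an interval of half-width $W$ containing the spectrum of $h$ for all geometries considered. Add $m$ uncoupled uniform chains of $N+1$ sites, with nonzero hopping and spectra in this interval. Let $\chi_i$ be their end sites, $\nu_k$ the moments of an end site, and $h'$ the enlarged matrix. Replace each core orbital $\varphi_i$ by $\varphi_i\cos\alpha+\chi_i\sin\alpha$, with $0<\alpha\le1$. The moments become

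$$\mu_k'=\mu_k\cos^2\alpha+\nu_k\sin^2\alpha\,\mathbb 1 .$$

The spectral measure of $\chi_i$ has $N+1$ atoms, so the block Hankel matrix $[\mu'_{j+k}]_{j,k\le N}$ is positive definite. Cholesky orthogonalization then makes the chain an analytic function of the moments, which are polynomials in the $h_{ij}$. If $h$, $V$ and $V_0$ depend smoothly on the positions, the prediction is therefore continuous at $T=0$ and smooth at $T>0$.

The replacement is equivalent to conjugating $h'$ by a rotation $R$ that leaves $X$ untouched and has $\|R-1\|_1\le2m\alpha$. The change $R^\dagger h'R-h'$ is traceless, with trace norm at most $4mW\alpha$. Each of the two free energies in Eq. (2) thus moves by at most $2mW\alpha$. Theorem 1 applies to the new core, because its space $\mathcal K_{N-1}$ still vanishes on the exterior orbitals. The total error is at most $\varepsilon_N+4mW\alpha$, with $\bar t$ taken from the regularized chain. For $\alpha=N^{-2}$ the added term is of higher order.

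**Sec. 2. Proof of Theorem 3.** Put $\beta=1/T$. Let $h_b$ be the compression of $h$ to the buffer blocks $1,\dots,N-1$, and let $Z_b$ be its partition function. Expand $Z=\operatorname{Tr}e^{-\beta H}$ in the bonds $b_1$ and $b_N$, and trace out the buffer by Wick's theorem. This is the standard hybridization expansion [19]:

$$Z=Z_b\operatorname{Tr}\Big[e^{-\beta(\hat a_0+V+\hat a_N+X)}\,\mathcal T e^{-S_{00}-S_{NN}-S_\times}\Big].$$

Each $S$ has the form $\int_0^\beta\!\int_0^\beta c^\dagger(\tau)\Delta(\tau-\tau')c(\tau')\,d\tau\,d\tau'$. The terms $S_{00}$ and $S_{NN}$ connect each end to itself. The term $S_\times$ connects opposite ends, through $\Delta_\times(i\omega)=b_N(i\omega-h_b)^{-1}b_1$ and its counterpart in the other direction, which obeys the same bounds. Here $\omega$ runs over the odd multiples of $\pi T$.

By Hölder's inequality, a time-ordered thermal correlation of unit-norm operators has modulus at most one, for any Hamiltonian. All expansions therefore converge absolutely. A real-time version of this estimate is used in Ref. [20].

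Without $S_\times$, the expression equals $Z_L(V)Z_R(X)/Z_b$. Here $Z_L$ and $Z_R$ describe two independent systems, in which each end is coupled to its own copy of the buffer. Now expand in $S_\times$. The term of order $k$ is an integral of correlations in these independent systems. It vanishes for odd $k$ by fermion parity. Its modulus is otherwise at most $\eta_0^k/k!$, where $\eta_0=2m^2\beta^2\sup_\tau\|\Delta_\times(\tau)\|$. Thus

$$Z=\frac{Z_L(V)Z_R(X)}{Z_b}\,r(V,X),\qquad |r-1|\le\cosh\eta_0-1. \tag{13}$$

To bound $\eta_0$, put $\kappa_\omega=\operatorname{arcsinh}(|\omega|/w)\ge\kappa$. The Chebyshev coefficients of $(i\omega-x)^{-1}$ on $[-w,w]$ have modulus at most $2e^{-k\kappa_\omega}/w$. Polynomials in $h_b$ of degree below $N-2$ do not connect block $1$ to block $N-1$. Together with $\|b_n\|\le w$, this gives

$$\|\Delta_\times(i\omega)\|\le\frac{2w\,e^{-(N-2)\kappa_\omega}}{1-e^{-\kappa}}\le\frac{w^3e^{-(N-4)\kappa}}{2\omega^2(1-e^{-\kappa})},$$

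where we used $e^{-\kappa_\omega}\le w/2|\omega|$. Since $\|\Delta_\times(\tau)\|\le T\sum_\omega\|\Delta_\times(i\omega)\|$ and $\sum_\omega\omega^{-2}=1/4T^2$, we obtain $\eta_0\le\eta$. In $A(X)-A(X')$, everything in Eq. (13) cancels except the four factors $r$. For $\eta\le1$, therefore,

$$|A(X)-A(X')|\le2T\ln\frac{\cosh\eta}{2-\cosh\eta}\le3T\eta^2 .$$

For optimality, take the chains of Theorem 2 with $w=2t$, and put $q=-e^{-2\kappa_\omega}$. The $M$-site chain matrix $h_M$ satisfies

$$|\det(i\omega-h_M)|=\frac{t^Me^{(M+1)\kappa_\omega}(1-q^{M+1})}{2\cosh\kappa_\omega}.$$

Using $\cosh(x/2T)=\prod_{\omega>0}(1+x^2/\omega^2)$, the thermal version of Eq. (10) becomes

$$A(X)-A(X')=-2mT\sum_{\omega>0}\ln\Big[1-\frac{q^M(1-q)^2}{(1-q^{M+1})^2}\Big],\qquad M=N+2 .$$

All terms have the same sign, and the term $\omega=\pi T$ is of order $e^{-2\kappa N}$ as $N\to\infty$. No larger rate is possible. ∎
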